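\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tria}{Tria}
\newcommand{\face}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title[Rowmotion without Commutativity or Subtraction]{Birational Rowmotion without Commutativity or Subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that reciprocity and periodicity for birational rowmotion on a product of two chains hold over every noncommutative semiring, answering a question of Grinberg and Roby. Over noncommutative rings, we give a formula for the iterates that extends the formulas of Musiker--Roby and Johnson--Liu. We also prove the conjectures of Grinberg and Roby on the periodicity of rowmotion on triangles and trapezoids over arbitrary rings.
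\end{abstract}

\maketitle

\section{Introduction}

\emph{Rowmotion} permutes the order ideals of a finite poset: the maximal elements of the new ideal are the minimal elements outside the old one. It factors into local moves called \emph{toggles} \cite{CF,SW}. Einstein and Propp \cite{EP} lifted the toggles to birational maps on labelings of the poset, and the composite of these maps is \emph{birational rowmotion}.

On the rectangle $[r]\times[s]$, Grinberg and Roby \cite{GR1} showed that birational rowmotion has order $r+s$ and satisfies a \emph{reciprocity} law relating antipodal labels. Musiker and Roby \cite{MR} expressed all iterates in terms of nonintersecting paths. Johnson and Liu \cite[Theorem 3.4]{JL1} then used the octahedron recurrence to write the iterates as quotients of solid minors of a single matrix, and they recovered reciprocity and periodicity from this. In the commutative setting, periodicity is also known for triangles \cite{GR1}, minuscule posets \cite{Okada}, and trapezoids \cite{JL2}.

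Toggles involve only sums, products, and inverses, so they make sense over any semiring, commutative or not. Grinberg and Roby \cite{GR2} proved reciprocity and periodicity for rectangles over noncommutative \emph{rings}. Their proof uses subtraction, and they asked whether the results hold over semirings. The question is recorded as unresolved in their 2026 survey \cite{GR3}. One cannot simply pass to the ring of formal differences, which is zero whenever addition is idempotent.

Our main result, Theorem~\ref{thm:main}, extends the theorem of Johnson and Liu. We prove reciprocity and periodicity over every semiring, assuming only that the iterates in question are defined. Over every ring, we also prove a formula for the iterates in which the quotient of minors becomes an entry of an inverse matrix. Both proofs come from one sequence of eliminations in a linear system. In the semiring case, we allow subtraction but bound the size of the terms subtracted, and we show that terms within the final bound can be cancelled.

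Grinberg and Roby \cite{GR2} further conjectured that periodicity over noncommutative rings holds for three families of triangles and for trapezoids. We prove these conjectures in Theorem~\ref{thm:others}. That theorem is for rings, as conjectured, and we do not know whether it extends to all semirings.

\subsection*{Road map of the paper} Section~\ref{sec:background} fixes notation for rowmotion over a semiring. Section~\ref{sec:rectangle} introduces the linear system, states the main theorem, and proves the formula for the iterates. Section~\ref{sec:semiring} develops elimination over a semiring and proves reciprocity. Section~\ref{sec:others} treats triangles and trapezoids.

\section{Background}\label{sec:background}

\subsection{Posets}

For a finite poset $P$, let $\widehat P$ be obtained by adjoining a minimum $\hat0$ and a maximum $\hat1$. We write $u\lessdot v$ for cover relations in $\widehat P$. We order $\ZZ^2$ componentwise and put $e_1=(1,0)$ and $e_2=(0,1)$.

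\begin{Def}
The \emph{rectangle} is $R=[r]\times[s]$. For $p\ge2$, the \emph{triangles} $\Delta_p$, $\nabla_p$, and $\Tria_p$ are the subposets of $[p]\times[p]$ given by $i+j>p+1$, by $i+j<p+1$, and by $i\le j$, respectively. For $r\ge s$, the \emph{trapezoid} is
\[T_{r,s}=\{(i,j)\mid 1\le j\le s,\ i+j>s,\ i-j<r\}.\]
\end{Def}

These posets are graded. We take $\rk\hat0=0$ and write $n=\rk\hat1$. Thus $n=r+s$ for $R$ and $T_{r,s}$, $n=p$ for $\Delta_p$ and $\nabla_p$, and $n=2p$ for $\Tria_p$.

\subsection{Rowmotion over a semiring}

A \emph{semiring} $K$ satisfies the axioms of an associative ring with $1$, except that additive inverses need not exist. A \emph{labeling} of $P$ is a map $y$ from $\widehat P$ to the group of units of $K$. We write $a=y(\hat0)$ and $b=y(\hat1)$, and for $v\in P$ we set
\[D(v)=\sum_{u\lessdot v}y(u),\qquad U(v)=\Big(\sum_{w\gtrdot v}y(w)^{-1}\Big)^{-1}.\]

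\begin{Def}[\cite{GR2}]
The \emph{toggle} at $v\in P$ is defined when both sums above are units, and it replaces $y(v)$ by $D(v)y(v)^{-1}U(v)$. \emph{Birational rowmotion} $\rho$ is the partial map that toggles each element of $P$ once, from top to bottom.
\end{Def}

The map $\rho$ is injective. We write $y_t=\rho^t(y)$, and $D_t$ and $U_t$ for the corresponding quantities, so that
\begin{equation}\label{eq:row}
y_{t+1}(v)=D_t(v)\,y_t(v)^{-1}\,U_{t+1}(v).
\end{equation}
In \cite{GR2}, the elements $a$ and $D(v)$ are not required to be units. This makes no difference if $\rho$ is applied at least twice: every label other than $a$ and the final labels of minimal elements is inverted by some toggle, and \eqref{eq:row} then shows that the remaining labels and all $D_t(v)$ are units. If $\rho$ is applied only once, then $a$ enters only as a left factor of the new labels of minimal elements.

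For graded posets we can always reduce to $a=b=1$.

\begin{Lemma}\label{lem:normalize}
Let $P$ be graded, and put $\lambda_t=(ab^{-1})^{\lfloor t/n\rfloor}$ and $\mu_t=\lambda_t^{-1}a$. The labelings
\[\tilde y_t(v)=\lambda_{t-\rk v}^{-1}\,y_t(v)\,\mu_t^{-1}\]
satisfy \eqref{eq:row} and take the value $1$ at $\hat0$ and $\hat1$. Moreover, let $\rk v=k$.
\begin{enumerate}[(a)]
\item If $\rk v'=n-k$ and $\tilde y_k(v)=\tilde y_0(v')^{-1}$, then $y_k(v)=a\,y(v')^{-1}b$.
\item If $\rk v'=k$ and $\tilde y_n(v)=\tilde y_0(v')$, then $y_n(v)=ab^{-1}y(v')a^{-1}b$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The three factors on the right of \eqref{eq:row} become $\lambda_{t+1-k}^{-1}D_t(v)\mu_t^{-1}$, $\mu_ty_t(v)^{-1}\lambda_{t-k}$, and $\lambda_{t-k}^{-1}U_{t+1}(v)\mu_{t+1}^{-1}$. Their product is $\tilde y_{t+1}(v)$. The other claims follow from $\lambda_t\mu_t=a$ and $\lambda_{t-n}\mu_t=b$.
\end{proof}

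Suppose $a=b=1$. As in \cite{EP,JR}, the \emph{transfer map} sends $y_t$ to
\begin{equation}\label{eq:transfer}
x_t(v)=y_t(v)D_t(v)^{-1}=U_{t+1}(v)\,y_{t+1}(v)^{-1}.
\end{equation}
Give a saturated chain $v_1\lessdot\dots\lessdot v_m$ in $P$ the weight $x_t(v_m)\cdots x_t(v_1)$. Iterating \eqref{eq:transfer} shows that $y_t(v)$ is the total weight of the chains from a minimal element to $v$, and that $y_{t+1}(v)^{-1}$ is the total weight of the chains from $v$ to a maximal element.

\section{Rowmotion on the Rectangle}\label{sec:rectangle}

In this section we attach a linear system to a labeling of $R$ and show that rowmotion shifts its boundary variables. We then state the main theorem.

\subsection{A linear system}

Let $y$ be a labeling of $R$ with $a=b=1$, and let $x=x_0$. The system $\Sigma(y)$ has a variable $f(i,j)$ for each $(i,j)\ne(0,0)$ with $0\le i\le r$ and $0\le j\le s$. For each $v\in R$ it has the equation
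\[E_v:\qquad x(v)^{-1}f(v)=f(v-e_1)+f(v-e_2).\]
For $1\le m\le n$, the \emph{$m$th antidiagonal} consists of the points with $i+j=m$. Its endpoints are
\[P_m=\begin{cases}(0,m)&m\le s,\\(m-s,s)&m\ge s,\end{cases}\qquad
Q_m=\begin{cases}(m,0)&m\le r,\\(r,m-r)&m\ge r.\end{cases}\]
We also write $\chi(i,j)=(-1)^jf(i,j)$.

We manipulate equations formally. Each coefficient is a unit with a sign attached, and a term changes sign when it moves across an equation. We use the following operations.
\begin{enumerate}[(O1)]
\item Multiply an equation on the left by a signed unit, substitute $z=\pm cz'$ with $c$ a unit, delete an equation, or delete a variable that occurs nowhere.
\item Replace two equations by their difference, provided that their common variables cancel.
\item Replace an equation $\alpha=\beta$ by $z=\alpha$ and $z=\beta$, where $z$ is a new variable.
\item For units $p,q$ with $p+q=1$, replace the equations $z_1'=z_1+z_2$ and $z_2'=qz_1-pz_2$ by $z_1=pz_1'+z_2'$ and $z_2=qz_1'-z_2'$.
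\item Add a new variable $z'$ and the equation $z'=z$, and replace $z$ by $z'$ in some of the other equations.
\end{enumerate}
Over a ring, each operation carries solutions to solutions.

The next lemma plays the role of chain shifting in \cite{JL1}. Its local move is a form of the usual linear problem for the noncommutative octahedron recurrence; see \cite{Doliwa}.

\begin{Lemma}\label{lem:shift}
Let $y=\rho(y')$, and denote the variables of $\Sigma(y')$ by $f'$. The operations above transform $\Sigma(y)$ into $\Sigma(y')$ with the term in $f'(r,s)$ omitted. The boundary variables are renamed according to
\begin{equation}\label{eq:shift}
\chi'(P_{m-1})=\chi(P_m),\qquad \chi'(Q_{m-1})=\chi(Q_m)\qquad(2\le m\le n).
\end{equation}
\end{Lemma}
\begin{proof}
By \eqref{eq:transfer}, the equation $E'_w$ of $\Sigma(y')$ has $x'(w)=U(w)y(w)^{-1}$. We pass through the following equations, one for each cover relation of $R$:
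\begin{align*}
H_w:\qquad f(w)&=y(w)y(w+e_2)^{-1}f(w+e_2)+f'(w-e_1),\\
V_w:\qquad f(w)&=y(w)y(w+e_1)^{-1}f(w+e_1)-f'(w-e_2).
\end{align*}
First delete $E_{(1,1)}$, and rename $f'(i-1,0)=f(i,0)$ and $f'(0,j-1)=-f(0,j)$ for $i,j\ge2$. After rescaling, $E_{(1,j+1)}$ becomes $H_{(1,j)}$ and $E_{(i+1,1)}$ becomes $V_{(i,1)}$.

Next run through $w\in[r-1]\times[s-1]$ from bottom to top. Put $v_1=w+e_1$, $v_2=w+e_2$, and $v=w+e_1+e_2$. We have $D(v)=y(v_1)U(w)^{-1}y(v_2)=y(v_2)U(w)^{-1}y(v_1)$, so we may set
\[p=U(w)y(v_2)^{-1}=y(v_1)D(v)^{-1},\qquad q=U(w)y(v_1)^{-1}=y(v_2)D(v)^{-1}.\]
Then $p+q=1$. By induction, the current system contains $H_w$ and $V_w$. Their difference, multiplied by $x'(w)$, is
\[qf(v_1)-pf(v_2)=x'(w)\big(f'(w-e_1)+f'(w-e_2)\big).\]
Split it by (O3) into $E'_w$ and $f'(w)=qf(v_1)-pf(v_2)$. Now apply (O4) to the latter equation and $E_v$, with $z_1'=x(v)^{-1}f(v)$. The result is
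\[f(v_1)=y(v_1)y(v)^{-1}f(v)+f'(w),\qquad f(v_2)=y(v_2)y(v)^{-1}f(v)-f'(w).\]
These are $H_{v_1}$ and $V_{v_2}$, so the induction continues.

At the end, the only equations other than the $E'_w$ are $V_{(i,s)}$ for $i<r$ and $H_{(r,j)}$ for $j<s$. Rename $f'(i-1,s)=f(i,s)$ and $f'(r,j-1)=-f(r,j)$. These equations then become $E'_{(i,s)}$ and $E'_{(r,j)}$. The variable $f(r,s)$ receives two names, so we first duplicate it by (O5). This adds the equation $0=f'(r-1,s)+f'(r,s-1)$, which is $E'_{(r,s)}$ without its left side.
\end{proof}

\subsection{The main theorem}

Form a directed graph on the points indexing the variables. For each $(i,j)\in R$, it has an edge $(i-1,j)\to(i,j)$ of weight $x(i,j)^{-1}$ and an edge $(i-1,j)\to(i,j-1)$ of weight $1$. Let $W=W(y)$ be the $n\times n$ matrix in which $W_{pq}$ is the total weight of the paths from $P_p$ to $Q_q$, with the weights along a path multiplied from left to right. For commuting labels, this is the path matrix of \cite{JL1}.

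Write $W^{[j]}_{pq}$ for the solid $j\times j$ submatrix with upper left entry $W_{pq}$. For an invertible $j\times j$ matrix $M$ over a ring, put
\[\kappa(M)=(-1)^{j-1}(M^{-1})_{j1}.\]
When it is a unit, this is up to sign the inverse of a quasideterminant of $M$ \cite{GGRW}.

\begin{Th}\label{thm:main}
Let $y$ be a labeling of $R=[r]\times[s]$ over any semiring $K$, and let $(i,j)\in R$. Each statement below holds whenever the iterate on its left side is defined.
\begin{enumerate}[(a)]
\item Suppose that $K$ is a ring and $a=b=1$. If $0\le k\le r+s-i-j$, then $W^{[j]}_{k+1,i+k+1}$ is invertible and
\[\rho^{-k}(y)(i,j)=\kappa\big(W^{[j]}_{k+1,i+k+1}\big).\]
\item $\rho^{i+j-1}(y)(i,j)=a\cdot y(r+1-i,s+1-j)^{-1}\cdot b$.
\item $\rho^{r+s}(y)(i,j)=ab^{-1}\cdot y(i,j)\cdot a^{-1}b$.
\end{enumerate}
\end{Th}

For commutative $K$, Cramer's rule turns (a) into the formula of \cite{JL1}. For rings, (b) and (c) are the main theorems of \cite{GR2}. If $K$ is a ring and $\rho^{r+s}(y)$ is defined, then the three parts and Lemma~\ref{lem:normalize} give every label of every iterate.

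\begin{Ex}
Let $R=[2]\times[3]$, and write $\bar x_{ij}=x(i,j)^{-1}$. Part (a) gives
\[\rho^{-1}(y)(1,2)=\kappa\begin{pmatrix}\bar x_{21}+\bar x_{12}&\bar x_{12}\bar x_{22}\\1&\bar x_{22}+\bar x_{13}\end{pmatrix}
=(\bar x_{21}\bar x_{22}+\bar x_{21}\bar x_{13}+\bar x_{12}\bar x_{13})^{-1}.\]
\end{Ex}

\begin{Ex}
The increasing bijections $\mathbb R\to\mathbb R$, with a zero adjoined, form a semiring under pointwise maximum and composition. Rowmotion is defined on all labelings, and on translations it is piecewise-linear rowmotion. Parts (b) and (c) apply, although this semiring has no homomorphism to a nonzero ring.
\end{Ex}

We prove (a) and deduce (c) from (b) here. Part (b) is proved in Section~\ref{sec:semiring}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The equations of $\Sigma(y)$ read $\chi(v-e_1)=x(v)^{-1}\chi(v)+\chi(v-e_2)$. Hence the values $\chi(Q_q)$ freely parametrize the solutions, and $\chi(P_p)=\sum_qW_{pq}\chi(Q_q)$. By Lemma~\ref{lem:shift}, $W(\rho^{-1}(y))_{pq}=W(y)_{p+1,q+1}$ for $p,q<n$. So it suffices to treat $k=0$.

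We claim that there is exactly one solution with arbitrarily given $\chi(P_1),\dots,\chi(P_j)$ and with $\chi(Q_m)=0$ for $m\le i$ and for $m>i+j$. The equations $E_v$ with $v\le(i,j)$ determine $f$ on the box $[0,i]\times[0,j]$, from bottom to top. Now $f$ is known on a nonempty run of consecutive points in every antidiagonal. The remaining equations extend these runs uniquely, one antidiagonal at a time from the top, and each equation is used once. This proves the claim, which says that $W^{[j]}_{1,i+1}$ is invertible.

Take $\chi(P_1)=1$ and $\chi(P_2)=\dots=\chi(P_j)=0$, so that $\chi(Q_{i+j})$ is the $(j,1)$ entry of the inverse. Since $f(0,1)=-1$, summing over chains gives $f(i,j)=-y(i,j)$. Also $\chi$ vanishes above antidiagonal $i+j$, so it is constant on that antidiagonal. Thus $\chi(Q_{i+j})=\chi(i,j)=(-1)^{j-1}y(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
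Let $v=(i,j)$, let $v'$ be its antipode, and let $k=i+j-1$. Applying (b) to $y_{n-k}$ and then to $y$ gives
$y_n(v)=a\,y_{n-k}(v')^{-1}b=a\,(a\,y(v)^{-1}b)^{-1}b$.
\end{proof}

\section{Elimination over a Semiring}\label{sec:semiring}

A computation with formal differences proves only an equation of the form $g+u=h+u$. In this section we show that, in a suitable universal semiring, the operations (O1)--(O5) keep $u$ small enough to be cancelled.

\subsection{The universal semiring}

Fix $N\ge1$. Label each $v\in R$ by a free generator of a group, put $a=b=1$, and carry out the toggles of $\rho^N$ formally. Every sum that occurs has at most two terms. When the $k$th sum of two group elements $\tau_{k1}$ and $\tau_{k2}$ is needed, introduce a new free generator $\sigma_k$ to stand for it. Let $G$ be the free group on all these generators, and let $S$ be the quotient of the semiring $\mathbb N[G]$ by the relations
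\[\sigma_k=\tau_{k1}+\tau_{k2}.\]
Note that $\tau_{k1}$ and $\tau_{k2}$ involve only generators introduced before $\sigma_k$.

Every labeling over a semiring $K$ with $a=b=1$ and $\rho^N$ defined is the image of this labeling under a homomorphism $S\to K$. So it suffices to prove reciprocity in $S$.

We call the images in $S$ of elements of $G$ \emph{monomials}. Our first lemma uses a confluence argument like the one for graph monoids in \cite{AMP}.

\begin{Lemma}[Refinement]\label{lem:refine}
If $a_1+a_2=b_1+b_2$ in $S$, then there are $c_{ij}\in S$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$.
\end{Lemma}
\begin{proof}
For $\alpha,\beta\in\mathbb N[G]$, write $\alpha\to\beta$ if $\beta$ is obtained from $\alpha$ by repeatedly replacing a term $g\sigma_kh$ by $g\tau_{k1}h+g\tau_{k2}h$. This relation is compatible with sums and products, and it generates the congruence defining $S$.

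Let $\alpha=\sum g_i$ with $g_i\in G$. Then $\alpha\to\beta$ exactly when $\beta=\sum g_i\pi_i$ with $1\to\pi_i$. Two such elements $\sum g_i\pi_i$ and $\sum g_i\pi_i'$ both lead to $\sum g_i\pi_i\pi_i'$. Therefore two elements of $\mathbb N[G]$ are equal in $S$ if and only if they lead to a common element. So we can choose representatives with $a_1+a_2=b_1+b_2$ in the free commutative monoid $\mathbb N[G]$, where the claim is clear.
\end{proof}

Write $c\le d$ if $c+c'=d$ for some $c'\in S$. A \emph{face} is an additive submonoid $I\subseteq S$ such that $c\le d\in I$ implies $c\in I$. The \emph{principal} face $\face d$ consists of all $c$ with $c\le md$ for some $m\in\mathbb N$. If $I$ and $J$ are faces and $g$ is a monomial, then $gI$ is a face, and so is $I+J$ by refinement.

\begin{Lemma}[Cancellation]\label{lem:cancel}
If $g,h\in S$ and $g+u=h+u$ with $u\in\face g\cap\face h$, then $g=h$.
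\end{Lemma}
\begin{proof}
By refinement, $u$ is a sum of monomials, each of which is $\le g$ and $\le h$. We cancel them one at a time. After dividing by such a monomial, we may assume that $u=1$, $1\le g$, and $1\le h$. Refinement gives
\[g=d+g',\qquad h=d+h',\qquad g'+c=h'+c=1.\]

We adjust these elements as in \cite{AGOP}. Since $c\le d+g'$, we can write $c=c'+c''$ with $c'\le d$ and $c''\le g'$. Remove $c'$ from both $c$ and $d$, and add it to both $g'$ and $h'$. The displayed equations still hold, and now $c\le g'$. Repeating this with $h$, we also get $c\le h'$.

It follows that $g'h'=e+c^2$ for some $e\in S$. Then
\begin{align*}
g'&=g'(h'+c)=e+(c+g')c=e+c,\\
h'&=(g'+c)h'=e+c(c+h')=e+c,
\end{align*}
so $g=h$.
\end{proof}

For a face $I$, let $\Gr(I)$ be its group of formal differences. Thus $[c]=[d]$ in $\Gr(I)$ means that $c+u=d+u$ for some $u\in I$. An inclusion $I\subseteq J$ induces a map $\Gr(I)\to\Gr(J)$, which we do \emph{not} assume to be injective. The next two lemmas take the place of injectivity.

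\begin{Lemma}\label{lem:glue}
If $\xi\in\Gr(I)$ and $\eta\in\Gr(J)$ have the same image in $\Gr(I+J)$, then some element of $\Gr(I\cap J)$ maps to both.
\end{Lemma}
\begin{proof}
Write $\xi=[c]-[c']$ and $\eta=[d]-[d']$. Then $c+d'+u+v=c'+d+u+v$ for some $u\in I$ and $v\in J$. Adding $u$ to $c,c'$ and $v$ to $d,d'$, we may assume $c+d'=c'+d$. Refinement gives $c=c_{11}+c_{12}$, $d'=c_{21}+c_{22}$, $c'=c_{11}+c_{21}$, and $d=c_{12}+c_{22}$. Then $c_{12},c_{21}\in I\cap J$, and $[c_{12}]-[c_{21}]$ is the required element.
\end{proof}

\begin{Lemma}\label{lem:state}
Let $I$ be a principal face and $J\subsetneq I$ a face. There is a nonzero additive map $\nu\colon I\to\mathbb R_{\ge0}$ vanishing on $J$. In particular, $\Gr(J)\to\Gr(I)$ is not surjective.
\end{Lemma}
\begin{proof}
Since $I$ is principal, Zorn's lemma lets us assume that $J$ is a maximal proper subface. Let $Y$ be the nonempty set of elements of $G$ whose image lies in $I\setminus J$. By maximality, $I=J+\face g$ for every $g\in Y$.

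Let $p\in G$ satisfy $p\le1$ in $S$, so that $Ip\subseteq I$ and $Jp\subseteq J$. If $gp\in J$ for one $g\in Y$, then $Ip\subseteq J$. Otherwise $Yp\subseteq Y$, and in this case we call $p$ \emph{large}. A product of two elements $\le1$ is large exactly when both factors are. Let $\Gamma\le G$ be the subgroup generated by the large elements. The identity $p'p=p(p^{-1}p'p)$ shows that conjugation by $\Gamma$ preserves the set of large elements.

For $h\in G$, put $p_{ki}(h)=h^{-1}\sigma_k^{-1}\tau_{ki}h$. The set
\[A_k(h\Gamma)=\{i\in\{1,2\}\mid p_{ki}(h)\text{ is large}\}\]
depends only on the coset $h\Gamma$. It is nonempty because $p_{k1}(h)+p_{k2}(h)=1$ in $S$. For $i\in A_k(h\Gamma)$ we have $\tau_{ki}h\Gamma=\sigma_kh\Gamma$.

Since $G$ is free, a function $\omega\colon G\times G/\Gamma\to\mathbb R_{>0}$ satisfying
\[\omega(gg',h\Gamma)=\omega(g,g'h\Gamma)\,\omega(g',h\Gamma)\]
can be prescribed arbitrarily on the generators. Give it the value $1$ on the initial labels, and define recursively in $k$
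\[\omega(\sigma_k,h\Gamma)=\sum_{i\in A_k(h\Gamma)}\omega(\tau_{ki},h\Gamma).\]

Put $\nu(g)=\omega(g,\Gamma)$ for $g\in Y$, and $\nu(g)=0$ for $g\in G$ with image in $J$. If $g\sigma_kh\in Y$, then $g\tau_{ki}h=g\sigma_kh\,p_{ki}(h)$ lies in $Y$ exactly when $i\in A_k(h\Gamma)$. In that case
\[\nu(g\tau_{ki}h)=\omega(g,\sigma_kh\Gamma)\,\omega(\tau_{ki},h\Gamma)\,\omega(h,\Gamma).\]
Summing over $i$ gives $\nu(g\sigma_kh)=\nu(g\tau_{k1}h)+\nu(g\tau_{k2}h)$. If $g\sigma_kh\in J$, all three terms vanish. A chain of defining relations starting from an element of $I$ involves only terms in $I$, so $\nu$ extends additively to $I$.
\end{proof}

Finally, $\mathcal B=\Gr(\face1)$ is a ring, and every $\Gr(I)$ is a right $\mathcal B$-module. The maps induced by inclusions and by left multiplication are $\mathcal B$-linear. For monomials $g_1,\dots,g_m$, we have $\face{g_1+\dots+g_m}=\sum g_i\face1$, so the corresponding module is generated by $[g_1],\dots,[g_m]$.

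\subsection{Frames}

In the rest of this section, a \emph{system} is a finite list of equations $E\colon\sum_zc_{Ez}z=0$ in which each nonzero coefficient is a signed monomial. We write $|c|$ for a signed element with its sign removed. All units used in the proof of Lemma~\ref{lem:shift} are monomials.

\begin{Def}
A \emph{frame} for a system consists of a face $I_z$ for each variable and a principal face $I_E$ for each equation, such that $|c_{Ez}|I_z\subseteq I_E$ and the resulting map
\[(c_{Ez})\colon\bigoplus_z\Gr(I_z)\longrightarrow\bigoplus_E\Gr(I_E)\]
is surjective.

Consider a finite list of \emph{values} $z\approx\pm d$ with $d\in S$, in which a variable may appear any number of times. The system \emph{supports} the list if there are a frame and an element $\psi$ of the kernel of this map such that, for each value in the list, $I_z\subseteq\face d$ and $\psi_z$ maps to $\pm[d]\in\Gr(\face d)$.
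\end{Def}

We may always take the faces $I_z$ to be principal as well. Indeed, the target is a finitely generated $\mathcal B$-module. Preimages of its generators, together with $\psi$, involve only finitely many elements of each $I_z$, and we can replace $I_z$ by the face generated by their sum.

\begin{Lemma}[Shrinking]\label{lem:shrink}
Suppose a system supports a list of values, and one of its equations $E$ is $z=\sum_kc_kz_k$, where $z_k\ne z$ and each $I_{z_k}$ is principal. Put $J=\sum_k|c_k|I_{z_k}$. Then replacing $I_E$ by $J$ and $I_z$ by $I_z\cap J$ gives a frame supporting the same list.
\end{Lemma}
\begin{proof}
The $E$-component of the old map is surjective and factors through $\Gr(I_z+J)$. Hence $I_E=I_z+J$ by Lemma~\ref{lem:state}.

Let $\eta$ lie in the new target, and choose $\psi$ in the old source that maps to the image of $\eta$ in the old target. The elements $\psi_z\in\Gr(I_z)$ and $\eta_E+\sum c_k\psi_{z_k}\in\Gr(J)$ agree in $\Gr(I_z+J)$. Replace $\psi_z$ by a common preimage in $\Gr(I_z\cap J)$, which exists by Lemma~\ref{lem:glue}. The result maps to $\eta$, so the new map is surjective. The case $\eta=0$ lifts the given kernel element.
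\end{proof}

\begin{Prop}\label{prop:rules}
Suppose a system supports a list of values.
\begin{enumerate}[(a)]
\item The operations \textup{(O1)--(O5)}, performed with monomials, preserve support. Here values are rescaled or deleted along with their variables, and in \textup{(O5)} the variable $z'$ inherits the values of $z$.
\item Adding a new variable $z$ and an equation $z=\sum c_kz_k$ preserves support.
\item Suppose an equation can be rescaled to $z=\sum c_kz_k$, the list contains $z_k\approx\beta_k$ for all $k$, and the nonzero terms $c_k\beta_k$ have the same sign. Then $z\approx\sum c_k\beta_k$ may be added to the list.
\item If the list contains $z\approx\pm g$ and $z\approx\pm h$ for monomials $g$ and $h$, with any signs, then $g=h$.
\end{enumerate}
\end{Prop}
\begin{proof}
We begin each time with a frame in which all faces are principal.

For (a), the claim for (O1) is immediate. For (O2), give the difference of $E$ and $E'$ the face $I_E+I_{E'}$, and note that $\Gr(I_E)\oplus\Gr(I_{E'})$ maps onto $\Gr(I_E+I_{E'})$. For (O3), give $z$ and both new equations the face of the old equation. To reach a given target, first solve for the difference of the two new equations, together with all other equations, and then choose $\psi_z$. For (O5), give $z'$ and the new equation the face $I_z$. The target then fixes $\psi_{z'}-\psi_z$, and what remains is the old system with a modified target.

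For (O4), write $I_k=I_{z_k}$. After two applications of Lemma~\ref{lem:shrink}, the old equations have faces
\[J_1'=I_1+I_2,\qquad J_2'=qI_1+pI_2,\]
and $I_{z_k'}\subseteq J_k'$. Every face $I$ satisfies $pI+qI=I$. So we may give the new equations the faces
\[J_1=pJ_1'+J_2'=I_1+pI_2,\qquad J_2=qJ_1'+J_2'=qI_1+I_2,\]
and these satisfy $J_1+J_2=J_1'$ and $qJ_1+pJ_2=J_2'$. Hence we have maps
\[\Gr(J_1)\oplus\Gr(J_2)\xrightarrow{\left(\begin{smallmatrix}1&1\\q&-p\end{smallmatrix}\right)}\Gr(J_1')\oplus\Gr(J_2')\xrightarrow{\left(\begin{smallmatrix}p&1\\q&-1\end{smallmatrix}\right)}\Gr(J_1)\oplus\Gr(J_2).\]
Their composite is the identity, so the second map is surjective. Up to sign, it carries the old pair of equations to the new pair. This preserves both surjectivity and the kernel element.

For (b), give $z$ and the new equation the face $\sum|c_k|I_{z_k}$, and put $\psi_z=\sum c_k\psi_{z_k}$.

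For (c), let $d=\sum|c_k||\beta_k|$ and apply Lemma~\ref{lem:shrink}. Then $I_z\subseteq J\subseteq\face d$, and $\psi_z=\sum c_k\psi_{z_k}$ holds in $\Gr(J)$. Now map this equation to $\Gr(\face d)$.

For (d), the image of $\Gr(I_z)$ in $\Gr(\face g)$ is a submodule containing the generator $[g]$. So $I_z=\face g$ by Lemma~\ref{lem:state}, and likewise $I_z=\face h$. Thus $[g]=\pm[h]$ in $\Gr(\face g)$. Lemma~\ref{lem:state} with $J=0$ gives $\nu$ with $\nu(g)>0$ and $\nu(h)\ge0$, so the sign is positive. Lemma~\ref{lem:cancel} now gives $g=h$.
\end{proof}

\subsection{Reciprocity}

We can now follow a single solution through the shifts of Lemma~\ref{lem:shift}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Denote the given element by $(i_0,j_0)$ and its antipode by $(i_1,j_1)=(r+1-i_0,s+1-j_0)$. Let $N=i_0+j_0-1$. By Lemma~\ref{lem:normalize}, it suffices to show that the monomials $g=y_N(i_0,j_0)^{-1}$ and $h=y_0(i_1,j_1)$ are equal in $S$.

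We first build $\Sigma(y_{N-1})$. Start with no equations and with the variables and values
\[f(P_m)\approx0\ \ (m<s+i_0),\qquad f(i_0,j_0-1)\approx1,\qquad f(i,j_0-1)\approx0\ \ (i>i_0).\]
This list is trivially supported. Add the equations $E_{(i,j)}$ by Proposition~\ref{prop:rules}(b), and compute values by Proposition~\ref{prop:rules}(c), in three stages.
\begin{enumerate}
\item Add the equations with $i<i_0$, by increasing $i$ and then decreasing $j$, each solved for $f(i,j-1)$. All new variables have the value $0$.
\item Add the equations with $(i,j)\ge(i_0,j_0)$, from bottom to top, each solved for $f(i,j)$. The value of $f(i,j)$ is the total weight of the chains from $(i_0,j_0)$ to $(i,j)$. In particular, $f(r,s)\approx g$ by \eqref{eq:transfer}.
\item Add the equations with $i\ge i_0$ and $j<j_0$, by decreasing $j$, each solved for $f(i,j-1)$. By induction, for all $j<j_0$ we get $f(i,j)\approx0$ if $i+j>N$ and $f(i,j)\approx\pm1$ if $i+j=N$.
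\end{enumerate}
Thus $\Sigma(y_{N-1})$ supports the values
\begin{gather*}
f(Q_N)\approx\pm1,\qquad f(Q_m)\approx0\ \ (N<m<r+j_0),\\
f(P_n)\approx g,\qquad f(P_m)\approx0\ \ (m<s+i_0).
\end{gather*}

Now apply Lemma~\ref{lem:shift} and Proposition~\ref{prop:rules}(a) a total of $N-1$ times. After each application, restore the omitted variable at $P_n=(r,s)$, giving it the zero face and the value $0$. Since $n-N+1=i_1+j_1$, we find that $\Sigma(y_0)$ supports
\begin{gather*}
f(1,0)\approx\pm1,\qquad f(i,0)\approx0\ \ (1<i\le i_1),\qquad f(0,j)\approx0\ \ (j\le j_1),\\
f(P_{i_1+j_1})\approx\pm g,\qquad f(P_m)\approx0\ \ (m>i_1+j_1).
\end{gather*}

We use Proposition~\ref{prop:rules}(c) in two ways. Starting from the first line and moving up through $[i_1]\times[j_1]$, we obtain $f(i_1,j_1)\approx\pm h$. Starting from the second line and moving along the antidiagonals from the top down, we obtain the value $0$ above antidiagonal $i_1+j_1$ and the values $\pm g$ on it. In particular, $f(i_1,j_1)\approx\pm g$. Hence $g=h$ by Proposition~\ref{prop:rules}(d).
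\end{proof}

\section{Triangles and Trapezoids}\label{sec:others}

In this section we prove the following statements, conjectured in \cite{GR2}. For commuting labels, (a) and (b) were proved in \cite{GR1}, and (c) in \cite{JL2}.

\begin{Th}\label{thm:others}
Let $y$ be a labeling of $P$ over any ring. Each statement below holds whenever the iterate on its left side is defined.
\begin{enumerate}[(a)]
\item If $P=\Delta_p$ or $P=\nabla_p$, then $\rho^p(y)(i,j)=ab^{-1}\cdot y(j,i)\cdot a^{-1}b$.
\item If $P=\Tria_p$, then $\rho^{2p}(y)(i,j)=ab^{-1}\cdot y(i,j)\cdot a^{-1}b$.
\item If $P=T_{r,s}$, then $\rho^{r+s}(y)(i,j)=ab^{-1}\cdot y(i,j)\cdot a^{-1}b$.
\end{enumerate}
\end{Th}

Our arguments divide by $2$ and use iterates that the hypothesis does not provide. We therefore begin by reducing to a generic labeling.

\subsection{Reduction to a skew field}

An $m\times m$ matrix is \emph{full} if it is not the product of an $m\times(m-1)$ and an $(m-1)\times m$ matrix. An \emph{atom} is a noninvertible full matrix that is not a product of two noninvertible square matrices. Let $k$ be a field. We use the following facts; the first three are in \cite[Chapters 3 and 7]{Cohn}.
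\begin{enumerate}[(F1)]
\item In the universal localization of a ring at a set $\mathcal A$ of square matrices, every element has the form $uA^{-1}v$. Here $u$ is a row, $v$ is a column, and $A$ is block triangular with diagonal blocks in $\mathcal A\cup\{1\}$, all over the original ring.
\item The free algebra $k\face X$ lies in a skew field $\mathcal F_k$ over which all its full matrices are invertible.
\item Every noninvertible full matrix over $k\face X$ is a product of atoms. These are unique up to order and stable association, that is, up to adding identity blocks and multiplying by invertible matrices.
\item The ring $\ZZ\face X$ is a Sylvester domain \cite{DS}, so it too lies in a skew field over which all its full matrices are invertible. In particular, they remain full over $\QQ\face X$.
\end{enumerate}
The first step of the next proof is a known embedding criterion from Cohn's theory; see \cite{BR} for a related application.

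\begin{Prop}\label{prop:generic}
Let $P$ be any finite poset, and let $y$ be its labeling by the free generators of $\mathcal F_\QQ$, with $a=b=1$. Then $y_t$ is defined for all $t\in\ZZ$. If $y_N(v)=y_0(v')$, then the same equality holds for every labeling over a ring that has $a=b=1$ and $\rho^N$ defined.
\end{Prop}
\begin{proof}
\emph{Step 1.} We show that the localization of $k\face X$ at a set $\mathcal A$ of atoms embeds in $\mathcal F_k$. Suppose that an element $uA^{-1}v$ as in (F1) vanishes in $\mathcal F_k$. By (F2), the matrix on the left below is not full, so
\begin{equation}\label{eq:factor}
\begin{pmatrix}A&v\\u&0\end{pmatrix}=\begin{pmatrix}A_1\\u_1\end{pmatrix}\begin{pmatrix}A_2&v_2\end{pmatrix}
\end{equation}
with $A_1$ and $A_2$ square. By (F3), the atomic factors of $A_1$ and $A_2$ are stably associated to members of $\mathcal A$. So $A_1$ and $A_2$ are invertible in the localization, and there $uA^{-1}v=u_1v_2=0$.

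\emph{Step 2.} Consider a finite stretch, containing time $0$, of the sequence of toggles that makes up an orbit. Let $\mathcal R$ be the ring generated by the labels in this stretch, subject to the toggle relations, with all labels and all sums used by the toggles made invertible. Choose any labeling in the stretch, and let $X$ consist either of its labels or of their inverses. Each toggle relation can be solved for the old label as well as for the new one. So $\mathcal R$ is obtained from $\ZZ\face X$ by successively inverting elements. Inverting $uA^{-1}v$ amounts to inverting the left side of \eqref{eq:factor}, so $\mathcal R$ is a universal localization of $\ZZ\face X$.

We claim that $k\otimes\mathcal R$ is a localization of $k\face X$ at atoms, for every such $X$. If this holds for one $X$, then $k\otimes\mathcal R$ embeds in a skew field by Step 1. For any other $X$, the inverted matrices are then full. Their atomic factors are also invertible in $k\otimes\mathcal R$, since one-sided inverses of square matrices are two-sided there. So the claim holds for every $X$.

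The claim is clear for the empty stretch. To extend the stretch at either end, we invert two sums in turn. Each is $1$ or, for a suitable $X$, a sum of distinct generators, which is an atom. The claim follows by induction. Taking $X$ to be the labels at time $0$ gives embeddings $k\otimes\mathcal R\subseteq\mathcal F_k$. In particular, every $y_t$ is defined.

\emph{Step 3.} We show that $\mathcal R\to\mathcal F_\QQ$ is injective. Suppose $uA^{-1}v\in\mathcal R$ maps to $0$. By (F4), we have \eqref{eq:factor} over $\ZZ\face X$. The matrix $e=1-A_2A^{-1}A_1$ over $\mathcal R$ is idempotent, and $uA^{-1}v=-u_1ev_2$. By Step 2, $e$ vanishes over $k\otimes\mathcal R$ for every field $k$. Hence $me=0$ for some integer $m>0$, and for each prime $\ell$ we can write $e=\ell e_\ell$. If $m=\ell_1\cdots\ell_d$, then $e=e^{d+1}=me\,e_{\ell_1}\cdots e_{\ell_d}=0$.

Thus $y_N(v)=y_0(v')$ holds in the ring $\mathcal R$ for the stretch from time $0$ to time $N$. Every labeling as in the statement is a homomorphic image of this one.
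\end{proof}

By Lemma~\ref{lem:normalize} and Proposition~\ref{prop:generic}, we may assume from now on that $a=b=1$, that the labels lie in a skew field of characteristic $0$, and that $y_t$ is defined for all $t\in\ZZ$. By \eqref{eq:row}, the labelings $v\mapsto y_{-t}(v)^{-1}$ form an orbit on the dual poset over the opposite skew field. So we may also replace $P$ by its dual.

\subsection{Triangles}

We can now unfold each triangle into a square, as Grinberg and Roby did in the commutative case \cite{GR1}.

\begin{proof}[Proof of Theorem~\ref{thm:others}(a) and (b)]
For (b), extend $y_t$ symmetrically to $[p]\times[p]$, with labels $2$ at $\hat0$ and $\frac12$ at $\hat1$. At a diagonal element this doubles $D$ and halves $U$, so \eqref{eq:row} holds on the square. Now apply Theorem~\ref{thm:main}(c).

For (a), by duality we may take $P=\Delta_p$. For $v=(i,j)$ in the square, put $\bar v=(p+1-j,p+1-i)$ and $d=p+1-i-j$. Define $z_t(\hat0)=\frac14$, $z_t(\hat1)=1$, and
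\[z_t(v)=\begin{cases}y_t(v)&d<0,\\ \frac12&d=0,\\ \frac14\,y_{t+d}(\bar v)^{-1}&d>0.\end{cases}\]
We check that $z$ satisfies \eqref{eq:row}. For $d<0$, this holds because each minimal element of $\Delta_p$ covers two elements labeled $\frac12$. For $d=0$, the lower sum of $z_t$ is $\frac14\sum_{w\gtrdot v}z_{t+1}(w)^{-1}$, so the right side is $\frac12$. For $d>0$, the right side is
\[\tfrac14U_{t+d+1}(\bar v)^{-1}\cdot4y_{t+d}(\bar v)\cdot\tfrac14D_{t+d}(\bar v)^{-1}=\tfrac14\,y_{t+d+1}(\bar v)^{-1}.\]
Theorem~\ref{thm:main}(b) now gives $y_t(i,j)=\frac14z_{t-i-j+1}(p+1-i,p+1-j)^{-1}=y_{t-p}(j,i)$.
\end{proof}

\subsection{Trapezoids}

We work with the dual of $T_{r,s}$, which is
\[T=\{(i,j)\mid1\le j\le s,\ j\le i\le n-j\},\qquad n=r+s\ge2s.\]
Our plan is to encode the orbit in an infinite matrix of rank $s$. Each slanted side of $T$ imposes a condition on this matrix, and comparing the two conditions will force periodicity.

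Write $y^k=y_{-k}$, so that \eqref{eq:row} becomes
\begin{equation}\label{eq:back}
\sum_{w\gtrdot v}y^k(w)^{-1}=y^k(v)^{-1}\Big(\sum_{u\lessdot v}y^{k+1}(u)\Big)y^{k+1}(v)^{-1}.
\end{equation}
Let $\theta_l$ be $1$ for odd $l$ and $0$ for even $l$. Define $Z_{k,k+i}=y^k(i,1)^{-1}$ for $k\in\ZZ$ and $0<i<n$.

For $1\le j\le s+1$ and $j-1\le i\le n+1-j$, let $B^k(i,j)$ be the solid $j\times j$ submatrix of $Z$ with first row $k$ and first column $k+i$. Its southwest entry is not yet defined if $i=j-1$, and its northeast entry is not yet defined if $i=n+1-j$. We set any such entry of $B^k(i,j)$ equal to $\theta_{j-1}$.

\begin{Lemma}\label{lem:minors}
If $(i,j)\in T$, then $B^k(i,j)$ is invertible and $\kappa(B^k(i,j))=y^k(i,j)$. Otherwise $B^k(i,j)$ is singular. In both cases its four solid submatrices of size $j-1$ are invertible.
\end{Lemma}
\begin{proof}
The case $j=1$ holds by definition. Suppose the lemma holds up to some $j\le s$, let $(i,j)\in T$, and write
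\[M=B^k(i,j+1)=\begin{pmatrix}*&*&*\\v&C&*\\ *&u&*\end{pmatrix},\qquad C=B^{k+1}(i,j-1).\]
Let $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ be the Schur complement of $C$ in $M$. Let $\lambda$ be the last entry of $C^{-1}v$, let $\mu$ be the first entry of $uC^{-1}$, and put $e=(-1)^{j-1}$. When $j=1$, the matrix $C$ is empty, and we take $\lambda=\mu=-1$ and $\kappa(C)=0$. Block inversion of the four $j\times j$ corners of $M$ gives
\begin{gather*}
\kappa(M_{NW})=-e\lambda\alpha^{-1},\qquad \kappa(M_{SE})=-e\delta^{-1}\mu,\qquad\kappa(M_{NE})=e\beta^{-1},\\
\kappa(M_{SW})+\kappa(C)=e\lambda\gamma^{-1}\mu,
\end{gather*}
where each corner is invertible exactly when the corresponding Schur complement entry is nonzero. Since $M_{NW}=B^k(i,j)$ and $M_{SE}=B^{k+1}(i,j)$, the elements $\alpha,\delta,\lambda,\mu$ are nonzero.

We claim that $\gamma\ne0$ and that the lower sum in \eqref{eq:back} at $(i,j)$ is $e\lambda\gamma^{-1}\mu$. If $i>j$, this follows from $M_{SW}=B^{k+1}(i-1,j)$. If $i=j$, then $M_{SW}$ differs from the singular matrix $B^{k+1}(j-1,j)$ only in its southwest entry, so $\gamma=\theta_j-\theta_{j-1}=e$. This proves the claim for $i=j=1$. For $i=j\ge2$, we have $\theta_j=\theta_{j-2}$, so deleting the first row and last column of $M_{SW}$ leaves the singular matrix $B^{k+2}(j-2,j-1)$. Hence $\kappa(M_{SW})=0$, and the claim follows because the lower sum is $\kappa(C)$.

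If $i+j<n$, then $M_{NE}=B^k(i+1,j)$ and $e\beta=y^k(i+1,j)^{-1}$. If $i+j=n$, then comparison with the singular matrix $B^k(i+1,j)$ gives $e\beta=1=y^k(\hat1)^{-1}$. In either case $\beta\neq0$.

The right side of \eqref{eq:back} is now $e\alpha\gamma^{-1}\delta$. Therefore $e(\alpha\gamma^{-1}\delta-\beta)$ equals $y^k(i,j+1)^{-1}$ if $(i,j+1)\in T$, and equals $0$ otherwise. Finally, $\beta-\alpha\gamma^{-1}\delta$ is the Schur complement of $M_{SW}$ in $M$. So $M$ is singular in the second case, and in the first case $M$ is invertible with $\kappa(M)=y^k(i,j+1)$.
\end{proof}

\begin{Def}
A $\ZZ\times\ZZ$ matrix of rank $s$ is \emph{admissible} if any $s$ consecutive rows are independent, any $s$ consecutive columns are independent, and the following holds for all $m\in\ZZ$ and $1\le l\le s$. The submatrix $C_l$ with rows $m-l,\dots,m-1$ and columns $m+1,\dots,m+l$ is invertible, and
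\[u_lC_l^{-1}v_l=\theta_l,\]
where $u_l$ is the part of row $m$ in these columns and $v_l$ is the part of column $m$ in these rows.
\end{Def}

\begin{Lemma}\label{lem:extend}
The array $Z$ extends to a $\ZZ\times\ZZ$ matrix with diagonal entries $\theta_s$ such that both $Z$ and $\widetilde Z=(Z_{-p-n,-q})_{p,q}$ are admissible.
\end{Lemma}
\begin{proof}
Set $Z_{pp}=Z_{p,p+n}=\theta_s$. For each $q$, consider the submatrix with rows $q-n,\dots,q-s$ and columns $q-s,\dots,q$. By Lemma~\ref{lem:minors}, its solid submatrices of size $s+1$ are singular and those of size $s$ are invertible. So it annihilates a column vector $c^q$, supported on $[q-s,q]$, whose two end entries are nonzero.

The doubly infinite rows that annihilate every $c^q$ form a left vector space $V$ of dimension $s$. Row $p$ of $Z$ is defined on $[p,p+n]$ and annihilates each $c^q$ supported there, so it extends uniquely to an element of $V$. The extended matrix has rank $s$, and any $s$ consecutive rows or columns contain an invertible $s\times s$ submatrix. The remaining conditions follow from Lemma~\ref{lem:minors}, applied to the singular matrices $B^k(l,l+1)$ for $Z$ and $B^k(n-l,l+1)$ for $\widetilde Z$.
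\end{proof}

Write $Z^+$ and $Z^-$ for the strictly upper and strictly lower triangular parts of a matrix $Z$. Let $\varepsilon$ be the diagonal matrix with $\varepsilon_{pp}=(-1)^p$.

\begin{Lemma}\label{lem:involution}
Let $Z$ be admissible, and let $c$ be a column supported on $[q-s,q]$ with $Zc=0$. Then $(1+2Z^+)c=(-1)^q\varepsilon c$.
\end{Lemma}
\begin{proof}
Put $J=\varepsilon(1+2Z^+)$ and $X=J^2-1$. We first show by induction on $d$ that $X_{p,p+d}=0$ for $0\le d\le2s$. This is clear for $d=0$. For odd $d$, it follows by comparing the $(p,p+d)$ entries in $JX=XJ$.

For $d=2l$, put $m=p+l$, and write the restriction of $J$ to the indices $m-l,\dots,m+l$ as
\[\begin{pmatrix}F&v&C\\0&e&u\\0&0&F'\end{pmatrix},\qquad e=(-1)^m.\]
By induction, $Fv=-ev$ and $uF'=-eu$, and the matrix $X'=FC+vu+CF'$ vanishes except possibly for its northeast entry $X_{p,p+d}$. By admissibility, $z=uC^{-1}v$ equals $2e\theta_l$. Hence
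\[uC^{-1}X'C^{-1}v=z^2-2ez=0.\]
If the first entry of $u_lC_l^{-1}$ were zero, its other entries would form $u_{l-1}C_{l-1}^{-1}$, and we would get $\theta_l=\theta_{l-1}$. So the first entry of $uC^{-1}$ is nonzero. Similarly, the last entry of $C^{-1}v$ is nonzero. Thus $X_{p,p+d}=0$.

Now let $c'=Jc$. It is supported on $[q-s,q]$, because $J$ is upper triangular and $Zc=0$. For $q-2s\le p<q-s$, we have
\[2(-1)^p(Zc')_p=(Jc')_p=c_p+(Xc)_p=0.\]
These $s$ consecutive rows span the row space, so $Zc'=0$. The kernel vectors supported on $[q-s,q]$ are determined by their $q$th entries. Since $c'_q=(-1)^qc_q$, we conclude that $c'=(-1)^qc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}(c)]
Take $Z$, $V$, and $c=c^q$ from Lemma~\ref{lem:extend} and its proof, and let $Y$ be the matrix whose row $p$ is row $p-n$ of $Z$. Apply Lemma~\ref{lem:involution} to $Z$, and then to $\widetilde Z$ with the indices of $c$ reversed. This gives
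\[2Z^+c=(-1)^q\varepsilon c-c,\qquad 2Y^-c=(-1)^{q-s}\varepsilon c-c.\]
Since $(Z^++\theta_s+Z^-)c=0$ and $1-2\theta_s=(-1)^s$, the first equation yields
\[2Z^-c=(-1)^sc-(-1)^q\varepsilon c=(-1)^{s-1}\cdot2Y^-c.\]

This holds for every $q$, so each row of $Y^--(-1)^{s-1}Z^-$ lies in $V$. An element of $V$ with $s$ consecutive zeros vanishes, so $Y^-=(-1)^{s-1}Z^-$. Then each row of $Y-(-1)^{s-1}Z$ is an element of $V$ that vanishes to the left of the diagonal. Hence
\[Z_{p-n,q}=(-1)^{s-1}Z_{pq}\qquad\text{for all }p,q.\]

The matrix $(Z_{-q,-p})_{p,q}$ over the opposite skew field has the same properties as those stated for $Z$ in Lemma~\ref{lem:extend}. The same argument therefore gives $Z_{p,q+n}=(-1)^{s-1}Z_{pq}$. Combining the two identities, we get $Z_{p+n,q+n}=Z_{pq}$. By Lemma~\ref{lem:minors}, $y^{k+n}=y^k$ for all $k$.
\end{proof}

\end{document}
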